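\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremBZ}{Theorem BZ}
\newtheorem*{theoremAF}{Theorem AF}
\newtheorem*{theoremS}{Theorem S}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vY}{\mathbf{Y}}
\newcommand{\vP}{\mathbf{P}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{An effective Roth theorem for Mahler numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

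\begin{document}

\maketitle

\begin{abstract}
We obtain effective measures of irrationality, linear independence and
transcendence, with the best possible exponent, for the values at $1/b$ of
Mahler functions of arbitrary order. The proof is a reduction to the Skolem
problem, whose solution was announced in December 2026. We show that this
ingredient is necessary. We also prove that the measure which Badziahin and
Zorin found for the Thue--Morse constant does not extend to equations of
higher order, even if $\sqrt{\log q}$ is replaced by any power of $\log q$
below the first.
\end{abstract}

\section{Introduction}

An irrational real number $\xi$ is called \emph{$\psi$-well approximable} if
$|\xi-p/q|<\psi(q)$ for infinitely many rationals $p/q$. Otherwise it is
\emph{$\psi$-badly approximable}, and $\psi$ is an \emph{irrationality
measure} of $\xi$. The supremum of those $\mu$ for which $\xi$ is
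$q^{-\mu}$-well approximable is the \emph{irrationality exponent} $\mu(\xi)$.

More generally, let $1,\xi_1,\dots,\xi_n$ be linearly independent over $\Q$.
For $\vx=(x_0,\dots,x_n)\in\Z^{n+1}$ put $H(\vx)=\max_{1\le i\le n}|x_i|$.
Let $\omega(\xi_1,\dots,\xi_n)$ be the supremum of those $\tau$ for which
\begin{equation}\label{eq_form}
|x_0+x_1\xi_1+\dots+x_n\xi_n|\le H(\vx)^{-\tau}
\end{equation}
has solutions with $H(\vx)$ arbitrarily large. Thus $\mu(\xi)=\omega(\xi)+1$,
and $\omega(\xi,\dots,\xi^n)$ is the exponent $w_n(\xi)$ of Mahler's
classification.

By definition, $|\xi-p/q|>q^{-\mu(\xi)-\epsilon}$ once $q$ exceeds some
$q_0(\epsilon)$. Two questions, both familiar from Roth's theorem, remain.
Can $q_0(\epsilon)$ be computed? Can $q^{-\epsilon}$ be replaced by a much
larger explicit function? We answer both for Mahler numbers.

Let $d\ge2$. A series $f\in\Q[[z]]$ is a \emph{$d$-Mahler function} if
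\begin{equation}\label{eq_mahler}
P_0(z)f(z)+P_1(z)f(z^d)+\dots+P_r(z)f(z^{d^r})=Q(z)
\end{equation}
for some $P_0,\dots,P_r,Q\in\Q[z]$ with $P_0P_r\neq0$. Here $r$ is the
\emph{order} of the equation. If $b\ge2$ is an integer and $1/b$ lies inside
the disc of convergence, we call $f(1/b)$ a \emph{Mahler number}. Every real
number whose base $b$ digits are produced by a finite automaton is of this
kind. The Thue--Morse constant comes from an equation of order one.

For order one the irrationality exponent is well understood.
Bugeaud~\cite{Bu} showed that it equals $2$ for the Thue--Morse constant, and
Coons~\cite{Co} did the same for the sum of the reciprocals of the Fermat
numbers. Bugeaud, Han, Wen and Yao~\cite{BHWY} bounded $\mu(f(1/b))$ through
the Hankel determinants of $f$. Exact formulae in terms of the continued
fraction of $f$ are due to Badziahin~\cite{Ba} and Rajchert~\cite{Ra}.
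Badziahin and Zorin~\cite{BZ} went beyond the exponent.

\begin{theoremBZ}
Let $f(z)=\prod_{t\ge0}P(z^{d^t})$, where $P\in\Z[z]$ has constant term $1$
and degree less than $d$. Suppose that the partial quotients of the Laurent
series $z^{-1}f(z^{-1})$ have bounded degree. Then each non-zero value
$f(1/b)$ is $q^{-2}\exp(-K\sqrt{\log q\log\log q})$-badly approximable for
some effective $K>0$.
\end{theoremBZ}

For higher order, the general results in the literature give upper bounds for
the exponents. Adamczewski and Cassaigne~\cite{AC} proved that automatic
numbers are not Liouville numbers, and Bell, Bugeaud and Coons~\cite{BBC}
extended this to Mahler numbers. Measures of algebraic independence were
obtained by Becker and Nishioka, see~\cite[Chapter 4]{Ni}. We shall use the
following consequences of the work of Adamczewski and Faverjon, taken
from~\cite{AF17} and~\cite[Theorem 1.2]{AF26}.

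\begin{theoremAF}
A Mahler number is rational or transcendental. If $\xi_1,\dots,\xi_n$ are
values of $d$-Mahler functions at $1/b$, and $1,\xi_1,\dots,\xi_n$ are
linearly independent over $\Q$, then $\omega(\xi_1,\dots,\xi_n)<\infty$.
\end{theoremAF}

These general results do not reach the true exponent. Our aim is an effective
inequality which does.

\subsection{Zeros of linear recurrences}

The new feature of higher order is that unusually good approximations may
occur at isolated scales $\log q\asymp d^k$. It turns out that the
exceptional $k$ are zeros of linear recurrence sequences. By the
Skolem--Mahler--Lech theorem, the zero set of such a sequence is eventually
periodic, and its periodic part can be computed~\cite{BM}. Finding the
remaining zeros is the \emph{Skolem problem}. Its solution was announced in
December 2026.

\begin{theoremS}
There is an algorithm which, given an integer linear recurrence sequence
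$(u_k)$, writes $\{k:u_k=0\}$ as the union of an explicit finite set and
finitely many explicit arithmetic progressions.
\end{theoremS}

This is~\cite[Theorem 1.1]{Sk}; see also~\cite{Bac} and~\cite{Kr}. These are
recent preprints, and we use their result as a black box. What we prove is
that Theorem~S implies Theorem~\ref{th_main} below, and conversely.

As input to an algorithm, a Mahler function is given by an
equation~\eqref{eq_mahler} and enough initial coefficients to determine it.
Here is our main result.

\begin{theorem}\label{th_main}
There is an algorithm with the following property. Its input consists of
$d$-Mahler functions $f_1,\dots,f_n$, an integer $b\ge2$ and a rational
$\epsilon>0$, such that $1$ and the Mahler numbers $\xi_i=f_i(1/b)$ are
linearly independent over $\Q$. It returns a rational number
$$
\tau\le\omega(\xi_1,\dots,\xi_n)+\epsilon
$$
and an integer $H_0$ such that~\eqref{eq_form} has no solution with
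$H(\vx)\ge H_0$.
\end{theorem}

No condition is placed on the order of the equations, on their singularities
or on Hankel determinants. Powers of a Mahler function are Mahler functions
with computable equations, so Theorems~\ref{th_main} and AF give the
following.

\begin{corollary}
Given an irrational Mahler number $\xi$, an integer $n\ge1$ and a rational
$\epsilon>0$, one can compute $q_0$ and $H_0$ such that
$$
\left|\xi-\frac pq\right|>q^{-\mu(\xi)-\epsilon}
\qquad\text{and}\qquad
|P(\xi)|>H^{-w_n(\xi)-\epsilon}
$$
for all integers $p$ and $q\ge q_0$, and all $P\in\Z[X]$ of degree at most
$n$ and height $H\ge H_0$.
\end{corollary}

The Skolem problem cannot be avoided here.

\begin{theorem}\label{th_converse}
Fix $b\ge2$. Any algorithm that performs the task of Theorem~\ref{th_main}
for $n=1$, $d=2$ and numbers of irrationality exponent $2$ yields an
algorithm as in Theorem~S.
\end{theorem}

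We turn to the second question. Theorem~BZ was motivated by asking what can
be said about $f(1/b)$ when the partial quotients of the function are of
bounded degree, or even linear. For general Mahler functions, no power of
$\log q$ can be saved in the exponent. The next theorem does not depend on
Theorem~S.

\begin{theorem}\label{th_orders}
Let $b\ge2$, and let $\varphi(q)$ be one of the functions
$$
(\log q)^{\theta}\quad(\theta\in\Q,\ 0<\theta<1),\qquad
\frac{\log q}{(\log\log q)^{1/r}}\quad(r=1,2,\dots).
$$
There is a $2$-Mahler function $f\in\Z[[z]]$, convergent in the unit disc,
with the following properties. All partial quotients of $z^{-1}f(z^{-1})$ are
linear. For some $K_1,K_2>0$, the number $f(1/b)$ is
$q^{-2}e^{-K_1\varphi(q)}$-well approximable and
$q^{-2}e^{-K_2\varphi(q)}$-badly approximable.
\end{theorem}

Theorem~\ref{th_main} gives no closed formula for $H_0$, and it does not
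sharpen Theorem~BZ for the Thue--Morse constant itself. We also do not know
whether the numbers in Theorem~\ref{th_orders} can be taken automatic.

The proof of Theorem~\ref{th_main} takes place in a ring of sequences indexed
by the scale $k$. In Section~\ref{sec_prelim} we reduce the vanishing of such
a sequence to the Skolem problem. We then solve Dirichlet's approximation
problem inside the ring. For this we use graded Pad\'e approximants, an idea
of Chudnovsky~\cite{Ch} which Fischler and Rivoal~\cite{FR} applied to the
irrationality exponent of values of $E$-functions. No zero estimate is
needed: as in the Thue--Siegel method, we pass to the first derivative that
does not vanish. Section~\ref{sec_main} shows that finitely many of these
solutions detect every good approximation. Theorems~\ref{th_converse}
and~\ref{th_orders} are proved in Section~\ref{sec_fermat}.

\section{Preliminary information on block sequences}\label{sec_prelim}

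Fix $b,d\ge2$ and write
$$
Z_k=b^{d^k},\qquad z_k=Z_k^{-1}.
$$
A \emph{block sequence} is a sequence of rational numbers of the form
\begin{equation}\label{eq_block}
w_k=\vy\,A(z_0)A(z_1)\cdots A(z_{k-1})\,\vv(z_k),
\end{equation}
where $\vy\in\Q^m$ is a row, $A$ is an $m\times m$ matrix over $\Q[z]$, and
$\vv$ is a column over $\Q[z,z^{-1}]$. Direct sums and tensor products show
that block sequences form a ring. It contains $Z_k$, $z_k$ and all rational
linear recurrence sequences, in particular the periodic ones.

\begin{notation}
In Sections~\ref{sec_prelim} and~\ref{sec_main}, all computations may call on
Theorem~S. To compute an eventually periodic set means to write it in the
form given there. The words ``for large $k$'' mean ``for all $k$ beyond a
computable bound''. Constants implied by $\ll$ are computable and do not
depend on $k$. Vectors carry the maximum norm.
\end{notation}

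Let $\vY_k$ be a finite tuple of block sequences. Since
$Z_0\cdots Z_{k-1}\le Z_k$, there are positive integers $\delta,c_0,c$ such
that the block sequence $\Delta_k=\delta^{k+1}Z_k^{c_0}$ satisfies
\begin{equation}\label{eq_height}
\Delta_k\vY_k\text{ is integral},\qquad \Delta_k\le Z_k^c,\qquad
|\vY_k|\le Z_k^c
\end{equation}
for large $k$.

\subsection{Zeros of block sequences}

The eventual periodicity in the next statement is a case of the dynamical
Mordell--Lang theorem of Ghioca and Xie~\cite{GX}. We need an effective form.

\begin{proposition}\label{prop_zero}
The zero set of a block sequence is eventually periodic and can be computed.
\end{proposition}

\begin{proof}
Multiplying by a power of $z_k$, we may assume that $\vv$ is polynomial.
Suppose that $\det A$ is identically zero. Then $A=A_1A_2$ over $\Q[z]$, where
$A_1$ has fewer than $m$ columns. The sequence $w_{k+1}$ has the
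form~\eqref{eq_block} with the data
$$
\vy A_1(z_0),\qquad A_2(z)A_1(z^d),\qquad A_2(z)\vv(z^d)
$$
of smaller size. So we may assume that $\det A\neq0$. After dropping the
first few terms, which replaces $b$ by some $Z_i$, all the matrices $A(z_k)$
are invertible. We may also assume that $\vv\ne0$.

Let $a=\max(1,\deg A)$ and put
\begin{equation}\label{eq_split}
\vy_i=\vy A(z_0)\cdots A(z_{i-1}),\qquad \vv_0=\vv,\qquad
\vv_{j+1}(z)=A(z)\vv_j(z^d).
\end{equation}
Then $\vv_j\ne0$ and $w_{i+j}=\vy_i\vv_j(z_i)$.

The rows $\vr\in\Q[z]^m$ with $\vr\vv_j=0$ form a direct summand
$\mathcal R_j$ of rank $m-1$. It has a reduced basis
$\vr_1,\dots,\vr_{m-1}$, that is, a basis whose leading coefficient vectors
are linearly independent. Put $e_s=\deg\vr_s$, so that
$\deg\sum p_s\vr_s=\max(\deg p_s+e_s)$. Let $\mathcal R_j(t)$ be the
$\Q$-space of elements of degree at most $t$, and for $x\in\Q$ let
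$$
V_j(x)=\{\vr(x):\vr\in\mathcal R_j(a)\}.
$$
As $\mathcal R_j$ is a direct summand, the rows $\vr_s$ stay independent at
every complex point. Hence $V_j(x)$ has the basis $\vr_s(x)$, $e_s\le a$, and
its dimension is
$$
\rho_j=\dim\mathcal R_j(a)-\dim\mathcal R_j(a-1).
$$

\emph{Step 1.} Let $\vr\in\mathcal R_{j+1}(a)$, and write
$\vr(z)A(z)=\sum_{t=0}^{d-1}z^t\vr^{(t)}(z^d)$. Each $\vr^{(t)}$ has degree at
most $2a/d\le a$. Sorting the exponents in $\vr(z)A(z)\vv_j(z^d)=0$ modulo
$d$ gives $\vr^{(t)}\vv_j=0$. Therefore
\begin{equation}\label{eq_incl}
V_{j+1}(z_i)A(z_i)\subset V_j(z_{i+1}).
\end{equation}
It follows that $\rho_{j+1}\le\rho_j$, and that~\eqref{eq_incl} is an equality
when $\rho_{j+1}=\rho_j$.

\emph{Step 2.} For $t\le a$, the space $\mathcal R_j(t)$ is the kernel of the
Gram matrix of the coefficient vectors of the polynomials $z^uv_{j,s}(z)$.
Here $0\le u\le t$, and $v_{j,s}$ runs over the entries of $\vv_j$. The
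entries of this Gram matrix occur among the coefficients of $z^u$, $|u|\le a$,
in $T_j(z)=\vv_j(z)\vv_j(1/z)^{\top}$. We have
$$
T_{j+1}(z)=A(z)T_j(z^d)A(1/z)^{\top}.
$$
Since $2a/d\le a$, these coefficients of $T_{j+1}$ are fixed linear functions
of the same coefficients of $T_j$. So they are linear recurrence sequences in
$j$, and so are all minors formed from them and from constants.

By Theorem~S, applied after clearing denominators, we can compute $J$ such
that $\rho_j=\rho_J$ for all $j\ge J$. We can also compute the eventually
periodic set $\{k:\vy\in V_k(z_0)\}$. Indeed, the condition $\vy\in V_k(z_0)$
says that a linear system with recurrent coefficients is solvable, and this
is an equality of two ranks.

\emph{Step 3.} It remains to show that, for large $k$,
$$
w_k=0\iff\vy\in V_k(z_0).
$$
The implication from right to left is clear from $w_k=\vy\vv_k(z_0)$.
Conversely, let $w_k=0$ with $k=i+J$, and let $(\vr_s)$ be the reduced basis
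of $\mathcal R_J$. For suitable integers $\delta,C$, the row
$\vu=\delta^{i+1}Z_i^a\vy_i$ is integral and $|\vu|\le C^{i+1}Z_i^a$. It
annihilates $\vv_J(z_i)$, which is non-zero for large $i$. Thus
$$
\vu=\sum_s c_s\vr_s(z_i),\qquad c_s\in\Q .
$$
The matrix with rows $\vr_s$ has a right inverse over $\Q[z]$, so
$|c_s|\ll C^iZ_i^a$.

The matrix with rows $Z^{e_s}\vr_s(1/Z)$ has full rank at every complex $Z$.
At $Z=0$ this holds because the basis is reduced. So this matrix has a right
inverse over $\Q[Z]$, and the numbers $c_sZ_i^{-e_s}$ have bounded
denominators. Hence either $c_s=0$ or $|c_s|\gg Z_i^{e_s}$.

For large $i$ the two estimates force $c_s=0$ whenever $e_s>a$. This means
that $\vy_i\in V_J(z_i)$. By Step 1,
$V_J(z_i)=V_k(z_0)A(z_0)\cdots A(z_{i-1})$. These matrices are invertible, so
$\vy\in V_k(z_0)$.
\end{proof}

\subsection{Using the functional equation}

The following normalization is a form of a factorization due to
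Dumas~\cite{Du}.

\begin{lemma}\label{lem_system}
Let $f_i$ and $\xi_i$ be as in Theorem~\ref{th_main}. One can compute a matrix
$B$ over $\Q[z,z^{-1}]$ and a column $\vg$ over $\Q[[z]]$ such that
$\vg(z)=B(z)\vg(z^d)$, and such that certain entries $g_0,\dots,g_n$ of $\vg$
satisfy
$$
0<|g_0(z_0)|\le1,\qquad \xi_i=g_i(z_0)/g_0(z_0).
$$
The coefficient of $z^t$ in $\vg$ has norm at most $(t+2)^C$, with $C$
computable.
\end{lemma}

\begin{proof}
Let $\vf$ consist of $1$ and sufficiently many of the series $f_i(z^{d^j})$,
$j\ge0$. Then $\Gamma(z)\vf(z)=B_0(z)\vf(z^d)$, where $B_0$ is a matrix of
Laurent polynomials, $\Gamma\in\Q[z]$ and $\Gamma(0)=1$. Put
$h(z)=\prod_{t\ge0}\Gamma(z^{d^t})$. Then $(h\vf)(z)=B_0(z)(h\vf)(z^d)$.

Let $s\ge0$ be the order of vanishing of $h$ at $z_0$, which can be read from
the roots of $\Gamma$. Let $\vartheta=z\,d/dz$. The column $\vg$ made of the
$\vartheta^j(h\vf)$, $0\le j\le s$, satisfies an equation of the required
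form. Take $g_0=\vartheta^sh$ and $g_i=\vartheta^s(hf_i)$, and rescale $\vg$
by a rational constant.

The equation expresses the $t$-th coefficient of $\vg$ through boundedly many
coefficients of index at most $t/d+O(1)$. The last claim follows by induction.
\end{proof}

Write $B=z^{-e(d-1)}A$ with $A$ polynomial. Then
$$
B(z_0)\cdots B(z_{k-1})=(z_0Z_k)^eA(z_0)\cdots A(z_{k-1}),
$$
so the entries of this product form a tuple $\vY_k$ of block sequences.
Iterating the equation for $\vg$ gives
\begin{equation}\label{eq_iter}
g_i(z_0)=L_i(z_k,\vY_k)\qquad(0\le i\le n,\ k\ge0),
\end{equation}
where $L_i(z,\vY)$ is a fixed linear form in $\vY$ whose coefficients are
entries of $\vg(z)$.

Call $L(z,\vY)$ \emph{admissible} if it has degree at most one in $\vY$, and
its coefficients are computable series in $\Q[[z]]$ with a bound as in
Lemma~\ref{lem_system}.

\begin{proposition}\label{prop_dir}
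Given a tuple $\vY_k$ of block sequences, $n\ge1$ and a rational $\gamma>0$,
one can compute $N_0$ with the following property. Let $L_0,\dots,L_n$ be
admissible, and let $N\ge N_0$ and $a_0,\dots,a_n$ be integers with
$$
a_0<0,\qquad |a_i|\le N,\qquad a_0+\dots+a_n\ge\gamma N.
$$
Then one can compute block sequences $x_0(k),\dots,x_n(k)$ which, for large
$k$, are integers, are not all zero, and satisfy
$$
\Bigl|\sum_{i=0}^nx_i(k)L_i(z_k,\vY_k)\Bigr|\le Z_k^{a_0},\qquad
|x_i(k)|\le Z_k^{a_i}\quad(1\le i\le n).
$$
\end{proposition}

\begin{proof}
Let $R$ be the length of $\vY_k$, and take $\Delta_k$ and $c$
from~\eqref{eq_height}. Choose an integer $D\ge6R/\gamma$ and put
$e=c(2D+1)+1$. Choose $N_0\ge e$ with $\gamma N_0>2(n+1)e$. Note that $N_0$
does not depend on the $L_i$. Set
$$
m_0=N,\qquad m_i=\max(0,a_i-e)\quad(1\le i\le n),\qquad M=N-a_0+e\le3N.
$$

We look for $P_0,\dots,P_n\in\Z[z,\vY]$, not all zero, such that
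\begin{equation}\label{eq_pade}
P_0L_0+\dots+P_nL_n\equiv0\pmod{z^M}.
\end{equation}
We require that $P_i$ has total degree at most $D$ in $\vY$ and involves only
the powers $z^t$ with $N-m_i<t\le N$. There are $\binom{D+R}{R}\sum m_i$
unknowns, and the number of linear equations is at most
$$
M\binom{D+R+1}{R}=M\binom{D+R}{R}\Bigl(1+\frac{R}{D+1}\Bigr).
$$
We have $\sum m_i\ge M+\gamma N-(n+1)e>M(1+\gamma/6)$. So a solution
$\vP=(P_0,\dots,P_n)$ exists, and it can be found by linear algebra.

For large $k$, the vector $\vP(z_k,\vY)$ is not identically zero in $\vY$.
List the partial derivatives $\partial^\nu$ with respect to $\vY$ by
increasing total order. Let $\nu(k)$ be the first index with
$\partial^\nu\vP(z_k,\vY_k)\ne0$, and put
$$
x_i(k)=\Delta_k^DZ_k^N\,(\partial^{\nu(k)}P_i)(z_k,\vY_k).
$$
These are integers, not all zero. By Proposition~\ref{prop_zero}, $\nu(k)$ is
eventually periodic and computable. Hence the $x_i(k)$ agree with computable
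block sequences for large $k$.

Let $i\ge1$. If $m_i=0$, then $x_i(k)=0$. Otherwise
$|x_i(k)|\ll Z_k^{2cD+m_i}\le Z_k^{a_i-1}$.

All derivatives of $\vP$ of order lower than that of $\nu(k)$ vanish at
$(z_k,\vY_k)$. Leibniz's rule therefore gives
$$
\sum_ix_i(k)L_i(z_k,\vY_k)
=\Delta_k^DZ_k^N\,\partial^{\nu(k)}\Bigl(\sum_iP_iL_i\Bigr)(z_k,\vY_k).
$$
Differentiation in $\vY$ preserves~\eqref{eq_pade}. So the right hand side is
$$
\ll Z_k^{cD+N+c(D+1)-M}=Z_k^{a_0-1}.
$$
For large $k$ the spare factor $Z_k^{-1}$ absorbs the implied constants.
\end{proof}

As a first application, we can estimate the size of any block sequence.

\begin{lemma}\label{lem_size}
Given a block sequence $w_k$ and an integer $s$, one can compute an eventually
periodic set $E$ such that, for large $k$,
$$
|w_k|\le Z_k^{s+2}\ \text{ if }k\in E,\qquad
|w_k|>Z_k^{s}\ \text{ if }k\notin E.
$$
\end{lemma}

\begin{proof}
Multiply $w_k$ by a power of $z_k$ and adjust $s$, so that $\vv$ is polynomial
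and $t:=-s-2\ge1$. In the notation~\eqref{eq_split}, take $N_0$ from
Proposition~\ref{prop_dir} for the tuple $\vy_i$, with $n=1$ and
$\gamma=1/(t+1)$. Fix $j$ with $N:=(t+1)d^j\ge N_0$. Apply the proposition
with
$$
L_0=1,\qquad L_1=\vY\vv_j(z),\qquad a_0=-td^j,\qquad a_1=N.
$$
For large $k=i+j$ we obtain integers $x_0(i)$ and $x_1(i)$, not both zero,
with
$$
|x_0(i)+x_1(i)w_k|\le Z_k^{-t},\qquad |x_1(i)|\le Z_k^{t+1}.
$$
If $x_0(i)=0$, then $|w_k|\le Z_k^{-t}=Z_k^{s+2}$. If $x_0(i)\neq0$, then
$|w_k|\ge\frac12Z_k^{-t-1}>Z_k^s$. So we may take $E=\{i+j:x_0(i)=0\}$, which
is computable by Proposition~\ref{prop_zero}.
\end{proof}

\section{Proof of Theorem~\ref{th_main}}\label{sec_main}

Proposition~\ref{prop_dir} only produces lattice points in boxes of large
volume. The next lemma shows that, in a suitable box of this kind, every
non-zero lattice point is almost as short as possible. Its proof follows that
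of Davenport's lemma~\cite[Chapter IV]{Sc}.

\begin{lemma}\label{lem_dav}
Let $\Lambda\subset\R^m$ be a lattice with successive minima
$\lambda_1\le\dots\le\lambda_m$ for the maximum norm. There is an ordering
$\pi(1),\dots,\pi(m)$ of the coordinates with the following property. If
$\vu\in\Lambda$ and $|u_{\pi(i)}|<\lambda_i/m!$ for $2\le i\le m$, then
$|\vu|\le m!\,|u_{\pi(1)}|$.
\end{lemma}

\begin{proof}
Let $W_0=0$, and let $W_j$ be spanned by $W_{j-1}$ and a shortest lattice
vector outside $W_{j-1}$. That vector has norm $\lambda_j$.

We choose $\pi(m),\pi(m-1),\dots$ in turn. At stage $j$, the space $W_j$
projects isomorphically onto the $j$ coordinates not yet chosen. In these
coordinates $W_{j-1}$ is given by one linear equation. Let $\pi(j)$ be a
coordinate whose coefficient has the largest modulus. On $W_{j-1}$ we then
have $|u_{\pi(j)}|\le\sum_{i<j}|u_{\pi(i)}|$. Consequently
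$$
|\vu|\le m!\max_{i\le j}|u_{\pi(i)}|\qquad(\vu\in W_j).
$$
Now let $\vu\ne0$ be as in the statement, and let $j$ be minimal with
$\vu\in W_j$. Then $|\vu|\ge\lambda_j>m!\,|u_{\pi(i)}|$ for $2\le i\le j$. So
the maximum above is attained at $i=1$.
\end{proof}

Keep the notation of Lemma~\ref{lem_system} and put
$$
\ell(\vx)=\sum_{i=0}^nx_ig_i(z_0)=g_0(z_0)(x_0+x_1\xi_1+\dots+x_n\xi_n).
$$
Say that $k$ is \emph{$(h,h')$-good} if some non-zero $\vx\in\Z^{n+1}$
satisfies
$$
H(\vx)\le Z_k^h,\qquad|\ell(\vx)|\le Z_k^{-h'}.
$$

\begin{proposition}\label{prop_test}
Given a rational $\gamma\in(0,1)$, one can compute $N_1$ with the following
property. For all integers $N\ge N_1$ and $h,h'\in[0,N]$, one can compute an
eventually periodic set $E$ such that, for large $k$,
$$
k\text{ is }(h,h')\text{-good}\ \Longrightarrow\ k\in E\ \Longrightarrow\
k\text{ is }(h+\gamma N,h'-\gamma N)\text{-good}.
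$$
\end{proposition}

\begin{proof}
Let $\mathcal A$ be the finite set of $\va\in\Z^{n+1}$ with $|a_i|\le3N$ and
$\sum a_i\ge\gamma N/3$. Let $N$ be large enough. For each $\va\in\mathcal A$
we can compute a vector $\vx^{\va}(k)$ of block sequences which, for large
$k$, is integral and non-zero and satisfies
$$
|\ell(\vx^{\va}(k))|\le Z_k^{a_0},\qquad
|x_i^{\va}(k)|\le Z_k^{a_i}\quad(1\le i\le n).
$$
If $a_0\ge0$, we take $(1,0,\dots,0)$. If $a_0<0$, we use~\eqref{eq_iter} and
Proposition~\ref{prop_dir}, with $3N$ and $\gamma/9$ in place of $N$ and
$\gamma$.

Put $h_0=-h'$, $h_1=\dots=h_n=h$ and $s=\lfloor\gamma N/2\rfloor+3$. For
$i\ge1$ let $w_i^{\va}=x_i^{\va}$. Truncating the series in~\eqref{eq_iter}
far enough, we compute a block sequence $w_0^{\va}$ such that
$$
|w_0^{\va}(k)-\ell(\vx^{\va}(k))|\le Z_k^{h_0}
$$
for large $k$. Let $E_{\va,i}$ be the set which Lemma~\ref{lem_size} attaches
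to $w_i^{\va}$ and the integer $h_i+s$. Define
$$
E=\bigcup_{\va\in\mathcal A}\ \bigcap_{i=0}^nE_{\va,i}.
$$
If $k\in E$ is large, then some $\vx^{\va}(k)$ shows that $k$ is
$(h+s+3,h'-s-3)$-good. For large $N$ we have $s+3\le\gamma N$, which gives the
second implication.

Now let $k$ be large and $(h,h')$-good, and write $Z=Z_k$. The lattice
$$
\Lambda=\bigl\{(Z^{-h_0}\ell(\vx),Z^{-h_1}x_1,\dots,Z^{-h_n}x_n):
\vx\in\Z^{n+1}\bigr\}
$$
has covolume $|g_0(z_0)|Z^{-\sum h_i}$. Its successive minima satisfy
$\lambda_1\le1$ and $Z^{-N}\ll\lambda_i\ll Z^N$. Order its coordinates as in
Lemma~\ref{lem_dav}, and define $\va$ by
\begin{align*}
a_{\pi(1)}&=h_{\pi(1)}+\lfloor\log_Z\lambda_1+\gamma N/2\rfloor,\\
a_{\pi(i)}&=h_{\pi(i)}+\lfloor\log_Z\lambda_i\rfloor-1\qquad(2\le i\le n+1).
\end{align*}
Minkowski's second theorem gives $\sum a_i\ge\gamma N/2-2n-2$. Hence
$\va\in\mathcal A$, provided that $N$ is large in terms of $n$ and $\gamma$.

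The point of $\Lambda$ corresponding to $\vx^{\va}(k)$ satisfies the
hypothesis of Lemma~\ref{lem_dav}. Its norm is therefore at most
$(n+1)!\,Z^{\gamma N/2}\lambda_1\le Z^{s-1}$. It follows that
$|w_i^{\va}(k)|\le Z^{h_i+s}$ for every $i$. Thus $k$ lies in every
$E_{\va,i}$, and $k\in E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_main}]
Write $\omega=\omega(\xi_1,\dots,\xi_n)$. Given rationals $0<\sigma<\tau$, we
describe a test which either proves that $\omega\ge\sigma$ or bounds the
solutions of~\eqref{eq_form}.

Take an integer $\kappa\ge d(1+\tau)$ and put
$$
\gamma=\frac{\tau-\sigma}{2\kappa(1+\sigma)}.
$$
Take an integer $M\ge2(\tau+1)/(\tau-\sigma)$ such that $N:=\kappa M\ge N_1$.
For each integer $h$ with $M<h\le dM$, let $h'=\lfloor\tau(h-1)\rfloor$. Then
$h,h'\in[0,N]$ and
\begin{equation}\label{eq_gap}
h'-\gamma N\ge\sigma(h+\gamma N).
\end{equation}
Let $E$ be the union of the sets given by Proposition~\ref{prop_test} for
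these pairs $(h,h')$. We can compute $E$, and so decide whether it is finite.

Suppose that $E$ is infinite. By~\eqref{eq_gap}, for arbitrarily large $X$
there is a non-zero $\vx$ with $H(\vx)\le X$ and $|\ell(\vx)|\le X^{-\sigma}$.
Since $\ell(\vx)\ne0$, these vectors have unbounded height. Hence
$\omega\ge\sigma$.

Suppose that $E$ is finite, and let $\vx$ be a solution of~\eqref{eq_form}
with $H(\vx)>b^M$. There are $k$ and $h\in(M,dM]$ with
$Z_k^{h-1}<H(\vx)\le Z_k^h$. Then $|\ell(\vx)|\le Z_k^{-h'}$, so $k$ is
$(h,h')$-good. Hence $k$ either lies in $E$ or is below a computable bound.
This gives a computable $H_0>H(\vx)$.

Run the test with $\sigma=j\epsilon/2$ and $\tau=(j+1)\epsilon/2$ for
$j=1,2,\dots$, and stop at the first $j$ for which $E$ is finite. Such a $j$
exists, because $\omega<\infty$ by Theorem~AF. The preceding test shows that
$\omega\ge(j-1)\epsilon/2$, and this is trivial if $j=1$. Therefore
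$\tau\le\omega+\epsilon$, and we return $\tau$ and $H_0$.
\end{proof}

\section{Proofs of Theorems~\ref{th_converse} and~\ref{th_orders}}
\label{sec_fermat}

\subsection{Series of reciprocals of Fermat numbers}

Put $F_k=b^{2^k}+1$ and $G_k=b^{2^k}-1$. Then $G_{k+1}=G_kF_k$, and
$F_i\equiv2\pmod{F_k}$ for $i>k$. Let $(t_k)$ be an integer linear recurrence
sequence which is not eventually zero. Define
\begin{equation}\label{eq_series}
f(z)=\sum_{k\ge0}\frac{2^kt_k\,z^{2^k}}{1+z^{2^k}},\qquad
\xi=f(1/b)=\sum_{k\ge0}\frac{2^kt_k}{F_k}.
\end{equation}
The sequence $c_k=2^kt_k$ satisfies a recurrence
$\sum_{i=0}^r\alpha_ic_{k+i}=0$ with $\alpha_0\alpha_r\neq0$ from some point
on. Then $\sum_i\alpha_if(z^{2^{r-i}})$ is a rational function. So $f$ is a
$2$-Mahler function with a computable equation. It has integer coefficients
and converges in the unit disc.

Define integers $A_m$ by
$$
\frac{A_m}{G_m}=\sum_{k<m}\frac{2^kt_k}{F_k}+\frac{2^mt_m}{G_m}.
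$$
Since $1/F_m-1/G_m=-2/G_{m+1}$, there is a computable $C$ with
\begin{equation}\label{eq_err}
|\xi-A_m/G_m|\le C^{m+1}b^{-2^{m+1}}.
\end{equation}
For $k<m$ we have
$G_m/F_k=G_kF_{k+1}\cdots F_{m-1}\equiv-2^{m-k}\pmod{F_k}$. Hence
\begin{equation}\label{eq_cong}
A_m\equiv2^m(t_m-t_k)\pmod{F_k}\qquad(k<m).
\end{equation}
If $t_k=t_m$ for some $k<m$, we can cancel $F_k$ from $A_m/G_m$. This gives an
integer $p$ with
\begin{equation}\label{eq_good}
\left|\xi-\frac pq\right|\le\frac{C^{m+1}}{F_k^2\,q^2},\qquad
q=\frac{G_m}{F_k}.
\end{equation}
Conversely, in the absence of such coincidences there are no very good
approximations.

\begin{proposition}\label{prop_fermat}
There is $K>0$ such that the following holds for all sufficiently large $m$.
If $0\le j\le m-3$ and $t_j,\dots,t_m$ are pairwise distinct, then
$$
\left|\xi-\frac pq\right|\ge q^{-2}\,b^{-2^{j+1}}e^{-Km^2}
\qquad(p\in\Z,\ 1\le q\le b^{2^{m-1}}).
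$$
\end{proposition}

\begin{proof}
Put $T_k=2^mt_k$. Let $U=e^{O(m)}$ be the largest of the numbers $|T_l-T_k|$
with $j\le k,l\le m$. Write $\br{x}=\max(1,|x|)$. For $j\le i\le l\le m$ let
$$
\Lambda(i,l)=\{(x,y)\in\Z^2:\ y\equiv(T_l-T_k)x\!\!\pmod{F_k}
\ \text{ for }j\le k<i\}.
$$
We claim that every non-zero $(x,y)\in\Lambda(i,l)$ satisfies
\begin{equation}\label{eq_claim}
\br x\br y\ge\beta_i:=G_i\,G_j^{-2}(12U^2)^{j-i}.
\end{equation}
This is trivial for $i=j$. Assume it for $i$ and all $l\ge i$, and take a
non-zero $(x,y)\in\Lambda(i+1,l)$. Put $s=T_l-T_i\ne0$ and write $y-sx=vF_i$
with $v\in\Z$. For $j\le k<i$, reduction modulo $F_k$ gives
\begin{equation}\label{eq_red}
2v\equiv(T_i-T_k)x,\qquad y-2v\equiv sx\pmod{F_k}.
\end{equation}

First let $v=0$. Then $|y|\ge|x|\ge1$, and each of $F_j,\dots,F_{i-1}$ divides
the non-zero integer $x\prod_{j\le k<i}(T_i-T_k)$. Since $\gcd(F_k,G_k)\le2$,
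their least common multiple is at least $2^{j-i}G_i/G_j$. Using $3G_i\ge F_i$,
we get
$$
|xy|\ge x^2\ge(4U^2)^{j-i}G_i^2G_j^{-2}\ge\beta_{i+1}.
$$

Now let $v\neq0$, so that $1\le|v|\le2U\max(|x|,|y|)/F_i$. Define
$$
(x',y')=\begin{cases}
(x,\,2v)&\text{if }|y|\ge|x|,\\
(y-2v,\,2sv)&\text{if }|x|>|y|\ge|v|,\\
(y-2v,\,sy)&\text{if }|x|>|y|\text{ and }|v|>|y|.
\end{cases}
$$
This vector is non-zero. By~\eqref{eq_red}, it lies in $\Lambda(i,i)$ in the
first two cases and in $\Lambda(i,l)$ in the third. The product
$\br{x'}\br{y'}$ is at most $2|v|\br x$, $6U|v|\br y$ and $3U|v|\br y$
respectively. In every case
$$
\beta_i\le\br{x'}\br{y'}\le12U^2\br x\br y/F_i,
$$
which proves~\eqref{eq_claim} for $i+1$.

By~\eqref{eq_cong}, the vector $(q,qA_m-pG_m)$ lies in $\Lambda(m,m)$. As
$j\le m-3$, we have $\beta_m>b^{2^{m-1}}\ge q$ for large $m$. So the second
coordinate is non-zero, and~\eqref{eq_claim} gives
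$$
\left|\frac{A_m}{G_m}-\frac pq\right|\ge\frac{\beta_m}{q^2G_m}
\ge q^{-2}\,b^{-2^{j+1}}e^{-O(m^2)}.
$$
The right hand side is at least $b^{-5\cdot2^{m-2}}e^{-O(m^2)}$. For large $m$
this exceeds twice the bound~\eqref{eq_err}, and the triangle inequality
completes the proof.
\end{proof}

In particular, if the $t_k$ are pairwise distinct from some index on, then
$\xi$ is irrational and $\mu(\xi)=2$.

\subsection{Choosing the coefficients}

\begin{proof}[Proof of Theorem~\ref{th_converse}]
Let $(u_n)$ be an integer linear recurrence sequence. It splits effectively
along arithmetic progressions into sequences which either vanish from a known
index on or have finitely many zeros~\cite{BM}. So we may assume that $(u_n)$
has finitely many zeros, and it suffices to bound them.

Compute an integer $L\ge4$ such that $|u_n|<L^{n+1}/2$ for all $n$. Put
$$
t_{2n}=L^{n+1},\qquad t_{2n+1}=L^{n+1}+u_n.
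$$
The only coincidences in this sequence are $t_{2n}=t_{2n+1}$ with $u_n=0$.
There are finitely many, so the number $\xi$ in~\eqref{eq_series} has
$\mu(\xi)=2$. The assumed algorithm, with $\epsilon=1$, returns $q_0$ such
that $|\xi-p/q|>q^{-3}$ for all integers $p$ and $q\ge q_0$.

If $u_n=0$, apply~\eqref{eq_good} with $k=2n$ and $m=2n+1$. We obtain
$|\xi-p/q|\le C^{2n+2}q^{-4}$ with $q=G_{2n}$. Hence
$b^{4^n}-1\le\max(q_0,C^{2n+2})$, which bounds $n$ effectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_orders}]
If $\varphi(q)=(\log q)^\theta$ with $\theta=u/v$ and $u,v$ positive integers,
put
$$
t_{2n}=2^{vn},\qquad t_{2n+1}=2^{un},\qquad\Phi(m)=2^{\theta m}.
$$
The coincidences are $t_{2n}=t_{2n'+1}$ with $n=\theta n'$.

If $\varphi(q)=\log q/(\log\log q)^{1/r}$, put
$$
t_{2n}=4^{rn},\qquad t_{2n+1}=n\,4^{rn},\qquad\Phi(m)=2^mm^{-1/r}.
$$
The coincidences are $t_{2n}=t_{2n'+1}$ with $n'=4^{r(n-n')}$.

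In both cases there are infinitely many pairs $k<m$ with $t_k=t_m$, and all of
them satisfy $2^k\asymp\Phi(m)$. The function $\Phi$ is non-decreasing, and
$\Phi(m)\asymp\varphi(q)$ when $\log q\asymp2^m$.

Let $q$ be large, and choose $m$ with $b^{2^{m-2}}<q\le b^{2^{m-1}}$. The
terms $t_j,\dots,t_m$ are pairwise distinct for some $j$ with
$2^j\asymp\Phi(m)$. We have $j\le m-3$, because $\Phi(m)=o(2^m)$. Since
$m^2=o(\Phi(m))$, Proposition~\ref{prop_fermat} shows that $\xi$ is irrational
and $q^{-2}e^{-K_2\varphi(q)}$-badly approximable for some $K_2$.

For each coincidence, the denominator in~\eqref{eq_good} satisfies
$\log q\asymp2^m$, while $\log F_k\asymp\Phi(m)$. So $\xi$ is
$q^{-2}e^{-K_1\varphi(q)}$-well approximable for some $K_1>0$.

It remains to make the partial quotients linear, that is, to make all Hankel
determinants non-zero. The series
$f_0(z)=\sum_{k\ge0}z^{2^k-1}=\sum_ia_iz^i$ is a $2$-Mahler function, and it
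is well known that $\det(a_{i+j})_{0\le i,j<n}=\pm1$ for all $n$
(compare~\cite{PS}). Indeed, let $n\ge2$ and $2^{k-1}<n\le2^k$. Each row or
column of index $i\ge2^{k-1}$ has a single non-zero entry, in position
$2^k-1-i$. Expanding along them leaves the determinant of order $2^k-n<n$.

Now replace $f$ by
$$
(1-bz)f_0(z)+bz\,f(z).
$$
This $2$-Mahler function still takes the value $\xi$ at $1/b$. It is congruent
to $f_0$ modulo $b$, so none of its Hankel determinants vanishes.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} B.~Adamczewski, J.~Cassaigne, ``Diophantine properties of real
numbers generated by finite automata''. Compos. Math. 142 (2006), 1351--1372.

\bibitem{AF17} B.~Adamczewski, C.~Faverjon, ``M\'ethode de Mahler: relations
lin\'eaires, transcendance et applications aux nombres automatiques''. Proc.
Lond. Math. Soc. 115 (2017), 55--90.

\bibitem{AF26} B.~Adamczewski, C.~Faverjon, ``A Liouville-type inequality for
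values of Mahler $M$-functions''. arXiv:2604.08208.

\bibitem{Bac} F.~Baccetti, ``The Skolem problem in arbitrary order and
positivity for simple recurrences''. arXiv:2612.33319.

\bibitem{Ba} D.~Badziahin, ``On spectrum of irrationality exponents of Mahler
numbers''. arXiv:1806.02946.

\bibitem{BZ} D.~Badziahin, E.~Zorin, ``On irrationality measure of Thue-Morse
constant''. arXiv:1707.06677.

\bibitem{BBC} J.~P.~Bell, Y.~Bugeaud, M.~Coons, ``Diophantine approximation of
Mahler numbers''. Proc. Lond. Math. Soc. 110 (2015), 1157--1206.

\bibitem{BM} J.~Berstel, M.~Mignotte, ``Deux propri\'et\'es d\'ecidables des
suites r\'ecurrentes lin\'eaires''. Bull. Soc. Math. France 104 (1976),
175--184.

\bibitem{Bu} Y.~Bugeaud, ``On the rational approximation to the
Thue--Morse--Mahler numbers''. Ann. Inst. Fourier 61 (2011), 2065--2076.

\bibitem{BHWY} Y.~Bugeaud, G.-N.~Han, Z.-Y.~Wen, J.-Y.~Yao, ``Hankel
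determinants, Pad\'e approximations, and irrationality exponents''. Int. Math.
Res. Not. 2016, no.~5, 1467--1496.

\bibitem{Ch} G.~V.~Chudnovsky, ``On some applications of diophantine
approximations''. Proc. Nat. Acad. Sci. USA 81 (1984), 1926--1930.

\bibitem{Co} M.~Coons, ``On the rational approximation of the sum of the
reciprocals of the Fermat numbers''. Ramanujan J. 30 (2013), 39--65.

\bibitem{Sk} ``Decidability of the Skolem Problem for Integer Linear
Recurrence Sequences''. Preprint, arXiv:2612.20482.

\bibitem{Du} P.~Dumas, ``R\'ecurrences mahl\'eriennes, suites automatiques,
\'etudes asymptotiques''. Thesis, Universit\'e Bordeaux I, 1993.

\bibitem{FR} S.~Fischler, T.~Rivoal, ``Rational approximations to values of
$E$-functions''. arXiv:2312.12043.

\bibitem{GX} D.~Ghioca, J.~Xie, ``The Dynamical Mordell--Lang Conjecture for
skew-linear self-maps'', with an appendix by M.~Wibmer. arXiv:1803.03871.

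\bibitem{Kr} A.~Kravatskiy, ``Decidability of the Skolem Problem from Vojta's
Conjecture''. arXiv:2612.25347.

\bibitem{Ni} K.~Nishioka, ``Mahler Functions and Transcendence''. Lecture
Notes in Math. 1631, Springer, 1996.

\bibitem{PS} A.~J.~van der Poorten, J.~Shallit, ``Folded continued
fractions''. J. Number Theory 40 (1992), 237--250.

\bibitem{Ra} A.~Rajchert, ``On the Irrationality Exponents of Mahler
Numbers''. arXiv:2411.10733.

\bibitem{Sc} W.~M.~Schmidt, ``Diophantine Approximation''. Lecture Notes in
Math. 785, Springer, 1980.

\end{thebibliography}

\end{document}
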